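\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Landau-de Gennes corrections with point defects]{Landau-de Gennes corrections to the Oseen-Frank theory in the presence of point defects}
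\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\Gamma$-development of the Landau-de Gennes energy through second order in the correlation length $\eps$, in two and three dimensions, for all smooth boundary data of finite Oseen-Frank energy. We assume no bound on the competitors, and no smoothness, uniqueness or stability of the limiting harmonic map. The term of order $\eps$ is a negative constant times the number of point defects. The term of order $\eps^2$ is the finite part of an explicit quartic integral. Consequently the Landau-de Gennes theory selects, among the Oseen-Frank minimisers, those with the most defects. For stable limits without defects we also obtain the term of order $\eps^3$, which comes from a boundary layer.
\end{abstract}
\maketitle

\section{Introduction}

A nematic liquid crystal can be modelled by a line field, as in the Oseen-Frank theory, or by a field of symmetric traceless matrices, as in the Landau-de Gennes theory. The second model reduces to the first as the correlation length $\eps$ tends to zero, and one would like to know what it adds for small positive $\eps$. Di Fratta, Robbins, Slastikov and Zarnescu \cite{DRSZ} computed the first correction for a class of two-dimensional problems without defects. Here we compute the corrections through order $\eps^2$, in dimensions two and three, whenever the Oseen-Frank problem with smooth data has a solution.

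\subsection{The Landau-de Gennes and Oseen-Frank energies}
Let $\cS_0$ be the space of symmetric traceless $3\times3$ matrices, with $P:Q=\tr(PQ)$. Fix $s_+>0$ and put
\[
Q[n]=s_+\big(n\otimes n-\tfrac13I\big),\qquad \cS_*=\{Q[n]:n\in\Sp^2\}.
\]
The bulk potential is any smooth function $f:\cS_0\to[0,\infty)$, with gradient $f'$, such that:
\begin{itemize}
\item $f(RQR^t)=f(Q)$ for $R\in\mathrm O(3)$, and $f^{-1}(0)=\cS_*$;
\item the Hessian of $f$ is positive definite on the normal spaces of $\cS_*$;
\item $f'(Q):Q\ge c|Q|^2$ for some $c>0$ and all large $|Q|$.
\end{itemize}
The main example is $-\frac{a^2}2|Q|^2-\frac{b^2}3\tr Q^3+\frac{c^2}4|Q|^4$ with $b^2,c^2>0$, minus its minimum value.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected smooth domain, and let $Q_b\in C^\infty(\partial\Omega,\cS_*)$. Set
\[
\cU=\{Q\in H^1(\Omega,\cS_0):Q=Q_b\text{ on }\partial\Omega\},\qquad \cU_*=\cU\cap H^1(\Omega,\cS_*).
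\]
The Landau-de Gennes energy on $\cU$ and the one-constant Oseen-Frank energy on $\cU_*$ are
\[
\cE_\eps[Q]=\int_\Omega\frac12|\nabla Q|^2+\frac1{\eps^2}f(Q),\qquad \cE_0[V]=\int_\Omega\frac12|\nabla V|^2 .
\]
We write $e_\eps,e_0$ for their densities and $\cE_\eps[Q;D]$ for the energy in a set $D$. We assume throughout that $\cU_*\ne\emptyset$. This is equivalent to the boundedness of $\min\cE_\eps$ as $\eps\to0$, and it holds for all orientable data. Let $m_0$ be the minimum of $\cE_0$ and $\cM$ its set of minimisers.

\subsection{State of the art}
Majumdar and Zarnescu \cite{MZ} proved that minimisers of $\cE_\eps$ converge, along subsequences, to elements of $\cM$. Nguyen and Zarnescu \cite{NZ} proved smooth interior convergence away from the defects. Under restrictions that exclude defects, they also identified the term of order $\eps^2$ in the expansion of the minimisers.

The main theorem of \cite{DRSZ} concerns the energy. It treats the quartic potential on a simply connected planar domain, with a planar boundary director of nonzero degree. In that setting $\cM$ consists of two smooth, strictly stable maps. The theorem identifies the limit of $\eps^{-2}(\cE_\eps-m_0)$ along families that are \emph{assumed} to be uniformly Lipschitz. Formal expansions for weak anchoring appear in \cite{Ra}.

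In three dimensions the limit generally has point defects. The quartic integral found in \cite{DRSZ} then diverges, and less is known. Geng and Zarnescu \cite{GZ} showed that minimisers are close to a hedgehog outside a core of size $O(\eps)$. Fu, Wang and Wang \cite{FWW} proved the bound $\int f(Q_\eps)\le C\eps^3$ and showed that its order is sharp. We know of no earlier result giving a coefficient beyond $m_0$ in the presence of point defects. For the different regime $\cU_*=\emptyset$, see \cite{Can,MRV}.

\subsection{Contributions of this paper}
We prove the expansion
\[
\cE_\eps\ \overset{\Gamma}{=}\ m_0+\eps\,\gamma\,N+\eps^2\,\cW+o(\eps^2).
\]
Here $N$ counts the defects of the limit map, $\gamma<0$ depends only on $f$, and $\cW$ is explicit. In two dimensions this removes from \cite{DRSZ} the Lipschitz bound and the restrictions on the topology of the domain and on the type of boundary data. It also covers the general potentials anticipated in a footnote of that paper. In three dimensions it gives the first two corrections for singular limits. In the setting of \cite{DRSZ} we go one order further, and we improve the convergence rate of the director from $o(\eps)$ to $O(\eps^2)$.

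The main difficulty is that the structure of the defect core is unknown, while its energy has to be separated from the rest with error $o(\eps^2)$. We show that at distance $r$ from the core a minimiser differs from a suitable hedgehog by $O(r^{3/2}+\eps^2/r^2)$. The reason is that the core exerts no net force and no net torque, and this excludes the slowly decaying modes. Cutting and pasting at $r=\eps^{4/7}$ then costs only $O(\eps^{16/7})$.

\subsection{Outline}
Section~\ref{sec:main} states the results. Sections~\ref{sec:reg} and \ref{sec:neck} contain the estimates away from and near the defects. The two theorems are proved in Sections~\ref{sec:proof} and \ref{sec:layer}, and Section~\ref{sec:appl} gives applications.

\section{Statement of main results}\label{sec:main}

\subsection{The limiting quantities}
A \emph{hedgehog} with centre $b\in\R^3$ is a map $h=Q[\omega_{b,R}]$, where
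\[
\omega_{b,R}(x)=R\,\frac{x-b}{|x-b|},\qquad R\in\mathrm O(3).
\]
Its energy in $B_r(b)$ is $\kappa r$, with $\kappa=8\pi s_+^2$. On a ball, $H^1$ maps into $\cS_*$ lift to $\Sp^2$ \cite{BZ}. We may therefore use the following classical facts \cite{Mo,SU1,SU2,BCL}.
\begin{enumerate}[label=(H\arabic*)]
\item Each $Q_0\in\cM$ is smooth in $\overline\Omega\setminus\Sigma$ and analytic in $\Omega\setminus\Sigma$. The singular set $\Sigma=\Sigma(Q_0)$ is a finite subset of $\Omega$, and is empty if $d=2$.
\item Let $V$ minimise $\cE_0$ locally in dimension three, and let $a$ be a singular point. Then $r^{-1}\cE_0[V;B_r(a)]$ decreases to $\kappa$ as $r\downarrow0$, and it is constant only if $V$ is a hedgehog. The director has degree $\pm1$ on small spheres about $a$.
\item In a ball about its centre, a hedgehog is the only minimiser of $\cE_0$ with its boundary values.
\end{enumerate}
We put $N(Q_0)=\#\Sigma(Q_0)$.

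Let $\Pi(Q)$ be a nearest point of $\cS_*$ to $Q$, chosen measurably, and let $w(Q)=Q-\Pi(Q)$. These maps are smooth in a thin tubular neighbourhood $\cT$ of $\cS_*$. The assumptions on $f$ give $f\ge c|w|^2$ on $\cS_0$.

The normal space of $\cS_*$ at $V=Q[n]$ is $\R V\oplus\{P:Pn=0\}$. By invariance, the Hessian of $f$ acts on the two summands as positive constants $\nu$ and $\mu$. For the quartic potential, $\mu=b^2s_+$ and $\nu=\frac13b^2s_++2a^2$. Let $H_V$ be multiplication by $\nu$ on $\R V$ and by $\mu$ on the orthogonal complement of $\R V$ in $\cS_0$. Write $|P|_V^2=H_VP:P$.

For a map $V=Q[n]$, let
\[
M[n]=\sum_i\partial_in\otimes\partial_in-\tfrac12|\nabla n|^2(I-n\otimes n).
\]
The normal part of $\Delta V$ is $A[V]=2s_+M[n]-3|\nabla n|^2V$. As in \cite{DRSZ}, the optimal transverse displacement and its energy density are
\begin{align*}
P[V]&=H_V^{-1}A[V]=\frac{2s_+}\mu M[n]-\frac3\nu|\nabla n|^2V,\\
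W[V]&=-\frac12\big|P[V]\big|_V^2=-s_+^2\Big(\frac2\mu|M[n]|^2+\frac3\nu|\nabla n|^4\Big).
\end{align*}
For a hedgehog, $M=0$ and $|\nabla n|^2=2/|x-b|^2$. Hence
\begin{equation}\label{eq:Wh}
\int_{\R^3\setminus B_t(b)}W[h]=-\frac\lambda t,\qquad \lambda=\frac{48\pi s_+^2}\nu .
\end{equation}
For $Q_0\in\cM$, let $\Omega_t=\Omega\setminus\bigcup_{a\in\Sigma}B_t(a)$ and define the finite part
\begin{equation}\label{eq:fp}
\cW[Q_0]=\lim_{t\to0}\Big(\int_{\Omega_t}W[Q_0]+\frac{\lambda N(Q_0)}t\Big).
\end{equation}
Finally, for $h=Q[x/|x|]$ on $\R^3$, define the core energy by
\begin{equation}\label{eq:gamma}
\mathfrak e(L)=\min\{\cE_1[U;B_L]:U=h\text{ on }\partial B_L\},\qquad \gamma=\lim_{L\to\infty}\big(\mathfrak e(L)-\kappa L\big).
\end{equation}

\subsection{Main result: the development through second order}
For $Q_0\in\cM$ we write $P_0=P[Q_0]$ and
\[
\cG_\eps[Q]=\frac1{\eps^2}\Big(\cE_\eps[Q]-m_0-\eps\gamma N(Q_0)\Big).
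\]
Limits as $\eps\to0$ may be taken along any sequence.

\begin{theorem}\label{thm:main}
The limit \eqref{eq:gamma} exists and $-\infty<\gamma<0$. The limit \eqref{eq:fp} exists and is finite for every $Q_0\in\cM$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Q_\eps\in\cU$ and $\limsup\cE_\eps[Q_\eps]\le m_0$, then a subsequence converges strongly in $H^1$ to an element of $\cM$.

\item Let $Q_\eps\in\cU$ converge in $L^2$ to $Q_0\in\cM$. Then $\liminf\cG_\eps[Q_\eps]\ge\cW[Q_0]$.

If $\cG_\eps[Q_\eps]\le C$, then $P_\eps=\eps^{-2}w(Q_\eps)$ is bounded in $L^2_\loc(\overline\Omega\setminus\Sigma)$. If in addition $P_\eps\rightharpoonup P$ in that space, then $P$ is normal to $\cS_*$ along $Q_0$ and
\begin{equation}\label{eq:liminf}
\liminf_{\eps\to0}\cG_\eps[Q_\eps]\ge\cW[Q_0]+\frac12\int_\Omega|P-P_0|_{Q_0}^2 .
\end{equation}
If $\cG_\eps[Q_\eps]\to\cW[Q_0]$, then $P_\eps\to P_0$ strongly in $L^2_\loc(\overline\Omega\setminus\Sigma)$.

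\item Let $Q_0\in\cM$, and let $P$ be normal along $Q_0$ with $P-P_0\in L^2(\Omega)$. There are $Q_\eps\in\cU$ such that $Q_\eps\to Q_0$ in $H^1$, $P_\eps\to P$ in $L^2_\loc(\overline\Omega\setminus\Sigma)$, and $\cG_\eps[Q_\eps]$ converges to the right side of \eqref{eq:liminf}.

\item The extrema $N_*=\max_{\cM}N$ and $\cW_*=\min\{\cW[Q_0]:Q_0\in\cM,\ N(Q_0)=N_*\}$ are attained, and
\begin{equation}\label{eq:expansion}
\min_{\cU}\cE_\eps=m_0+\eps\gamma N_*+\eps^2\cW_*+o(\eps^2).
\end{equation}
If minimisers $Q_\eps$ converge to $Q_0$, then $N(Q_0)=N_*$, $\cW[Q_0]=\cW_*$, and $P_\eps\to P_0$ in $L^2_\loc(\overline\Omega\setminus\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the sense of \cite{AB}, the first-order $\Gamma$-limit is $\gamma N$ on $\cM$, and the second-order $\Gamma$-limit is $\cW$ on $\cM\cap\{N=N_*\}$. Both are $+\infty$ elsewhere. In the setting of \cite{DRSZ}, the right side of \eqref{eq:liminf} is the functional $\mathcal H_0$ of their Theorem~2.1.
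\end{remark}

\subsection{The third order for stable limits without defects}
We call a smooth $Q_0\in\cM$ \emph{strictly stable} if there is $c>0$ such that $\cE_0[V]-m_0\ge c\|V-Q_0\|_{H^1}^2$ for all $V\in\cU_*$ close to $Q_0$ in $C^1$. In the setting of \cite{DRSZ} both minimisers have this property, by Lemma~3.2 there.

\begin{theorem}\label{thm:layer}
Let minimisers $Q_\eps$ of $\cE_\eps$ converge to a smooth, strictly stable $Q_0\in\cM$, with local director $n_0$. Then
\[
\cE_\eps[Q_\eps]=m_0+\eps^2\cW[Q_0]+\eps^3\mathcal B+O(\eps^4),\qquad
\mathcal B=s_+^2\int_{\partial\Omega}\frac{2|M[n_0]|^2}{\mu^{3/2}}+\frac{3|\nabla n_0|^4}{\nu^{3/2}} .
\]
Moreover, with $t=\dist(\cdot,\partial\Omega)$,
\[
\|\Pi(Q_\eps)-Q_0\|_{H^1}\le C\eps^2,\qquad
\big\|P_\eps-P_0+\exp\big(-tH_{Q_0}^{1/2}/\eps\big)P_0\big\|_{L^2}\le C\eps .
\]
In particular, $\|P_\eps-P_0\|_{L^2}$ is of exact order $\eps^{1/2}$ unless $\nabla Q_0=0$ on $\partial\Omega$.
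\end{theorem}

\begin{remark}
We take $\partial\Omega$ and $Q_b$ smooth. The results of \cite{DRSZ} are stated for $C^1$ data, but use Lipschitz bounds up to the boundary, which such data do not give even for harmonic functions. We do not treat the degenerate case $b^2=0$. We also do not evaluate $\gamma$, or give a rate for the remainder in \eqref{eq:expansion}.
\end{remark}

\section{Estimates away from the defects}\label{sec:reg}

Let $V$ take values in $\cS_*$, and let $P$ be normal along $V$, with $\eps^2P$ bounded. Differentiating $\partial_iV:P=0$ gives $\nabla V:\nabla P=-A[V]:P$. Expanding $f$ and completing the square, we obtain
\begin{equation}\label{eq:id}
e_\eps[V+\eps^2P]=e_0[V]+\eps^2W[V]+\frac{\eps^2}2\big|P-P[V]\big|_V^2+\frac{\eps^4}2|\nabla P|^2+O(\eps^4|P|^3).
\end{equation}

From now on $\eps_k\to0$, and we often write $\eps$ for $\eps_k$. We say that $Q_k\to V$ \emph{in energy} if $Q_k\to V$ in $H^1_\loc$ and $\eps_k^{-2}f(Q_k)\to0$ in $L^1_\loc$.

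The first lemma extends estimates of \cite{MZ,NZ} to a perturbed equation. Its proof combines the barrier argument of \cite{BBH} with the point selection of \cite{Sch}.

\begin{lemma}\label{lem:reg}
Let $D$ be an open subset of $\R^d$, or let $D=\overline\Omega$ and $Q_k\in\cU$. Suppose that
\begin{equation}\label{eq:EL}
\Delta Q_k=\eps_k^{-2}\,\theta f'(Q_k)+g_k ,
\end{equation}
where $\theta$ is smooth and positive on $D$, and $Q_k,g_k$ are uniformly bounded. Suppose that $Q_k\to V$ in energy on $D$, and that $V$ is Lipschitz near a compact set $F\subset D$. Then, near $F$ and for large $k$,
\begin{equation}\label{eq:reg}
|\nabla Q_k|+|\Delta Q_k|+\eps_k^{-2}|w(Q_k)|\le C .
\end{equation}
In particular $Q_k\to V$ in $C^1(F)$.
\end{lemma}

\begin{proof}
The solutions belong to $W^{2,p}_\loc(D)$ for all finite $p$. All balls below are intersected with $D$.

\emph{Step 1: the transverse part.} Suppose that a solution $Q$ has values in $\cT$ and bounded gradient on $B_{2\rho}$. Put $u=|w(Q)|^2$. We have $w:f'(Q)\ge c|w|^2$ in $\cT$, and $w:\Delta\Pi(Q)=w:A[\Pi(Q)]$. Hence
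\[
\Delta u\ge 2c\eps^{-2}u-C\sqrt u\ge c\eps^{-2}u-C\eps^2 .
\]
If $D=\overline\Omega$, then also $u=0$ on $\partial\Omega$. On the cube of side $\rho$ centred at $y\in B_\rho$, compare $u$ with
\[
C\eps^4+Ce^{-\sqrt c\rho/(2\eps)}\sum_i\cosh\big(\sqrt c\,(x_i-y_i)/\eps\big).
\]
This gives $|w(Q)|\le C\eps^2$ on $B_\rho$. By \eqref{eq:EL}, $|\Delta Q|\le C$ there.

\emph{Step 2: small scales have small energy.} Let $e_k=\frac12|\nabla Q_k|^2+\eps_k^{-2}\theta f(Q_k)$. We claim that
\begin{equation}\label{eq:small}
r_k^{2-d}\int_{B_{r_k}(y_k)}e_k\to0\qquad\text{if $r_k\to0$ and $y_k$ stays in a small neighbourhood of $F$.}
\end{equation}
For $d=2$ this follows from the $L^1$ convergence of $e_k$.

Let $d=3$, and drop the index $k$. The stress tensor $T_{ij}=\partial_iQ:\partial_jQ-e\,\delta_{ij}$ satisfies $|\dv T|\le C(1+e)$ and $\tr T\le-e$. For a vector field $X$, the outward flux density of $TX$ on $\partial\Omega$ is
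\[
\tfrac12X_\perp\big(|\partial_\perp Q|^2-|\nabla Q_b|^2\big)+\partial_\perp Q:\partial_{X_\parallel}Q_b ,
\]
where $\perp$ and $\parallel$ denote outward normal and tangential components.

In the case $D=\overline\Omega$, take for $X$ an extension of the outer normal. The divergence theorem gives $\int_{\partial\Omega}|\partial_\perp Q|^2\le C$. Next take $X=x-y$, with $y\in D$. On $\partial\Omega\cap B_r(y)$ we have $X_\perp\ge-Cr^2$, so the flux through this set is at least $-Cr^2$. In either case for $D$, the function $E(r)=\int_{B_r(y)}e$ therefore satisfies
\[
rE'-E\ge-Cr^2-CrE,\qquad\text{that is,}\qquad (E/r)'\ge-C(1+E/r).
\]
So, for each small fixed $r$, the upper limit in \eqref{eq:small} is at most $Cr+Cr^{-1}\sup_y\int_{B_r(y)}e_0[V]\le Cr$. This proves the claim. For interior balls with $\theta=1$ and $g=0$, the same computation shows that $E/r$ is nondecreasing.

\emph{Step 3: the gradient bound.} Fix $x_0\in F$ and a small $\rho$. Let $y_k$ maximise $(\rho-|y-x_0|)^2e_k(y)$ on $\overline B_\rho(x_0)$, and suppose that the maxima tend to infinity along a subsequence. Put $\ell_k=e_k(y_k)^{-1/2}$ and $U_k(x)=Q_k(y_k+\ell_kx)$. Then $U_k$ solves an equation of the same form, with parameter $\eps_k'=\eps_k/\ell_k$. Its energy density equals $1$ at the origin and is at most $4$ on $B_4$. By \eqref{eq:small}, the integral of this density over $B_4$ tends to zero.

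If $\eps_k'$ stays away from zero, then $\Delta U_k$ is bounded and the potential term is uniformly Lipschitz. If $\eps_k'\to0$, then Step 1 shows that on $B_2$ the Laplacian is bounded and the potential term tends uniformly to zero. In both cases, $W^{2,p}$ estimates up to the rescaled boundary make the densities equicontinuous on $B_1$. This is a contradiction. Thus $e_k$ is bounded near $F$, and Step 1 gives \eqref{eq:reg}.
\end{proof}

\begin{lemma}\label{lem:second}
Let $Q$ solve $\Delta Q=\eps^{-2}f'(Q)$ and satisfy \eqref{eq:reg} in an open set, with $\eps$ small. Write $Q=V+\eps^2P$ with $V=\Pi(Q)$. Then, on each compact subset,
\[
\|\nabla P\|_{L^2}+\eps^{-1}\|P-P[V]\|_{L^2}\le C .
\]
\end{lemma}

\begin{proof}
The map $V$ is bounded in $W^{1,\infty}\cap H^2_\loc$, so $P[V]$ is bounded in $L^\infty\cap H^1_\loc$. Put $Z=P-P[V]$. The normal part of the equation reads $\eps^2(\Delta P)^\perp=H_VZ+O(\eps^2)$. Multiply by $\eps^{-2}\chi^2Z$, where $\chi$ is a cut-off, and use $\nabla P=\nabla Z+\nabla P[V]$. This gives
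\[
\int\chi^2\big(|\nabla Z|^2+\eps^{-2}|Z|_V^2\big)\le C+C\|\chi\nabla Z\|_{L^2},
\]
and the claim follows.
\end{proof}

The next lemma is known; see \cite{Can} and \cite[Proposition~2.3]{FWW} for the quartic potential, and \cite{CL} for general potentials. We recall the argument, which goes back to Luckhaus \cite{Lu}.

\begin{lemma}\label{lem:comp}
Suppose that, on each ball of $\R^3$ and for large $k$, the maps $U_k$ minimise $\cE_{\eps_k}$ for their own boundary values and have bounded energy. Then a subsequence converges in energy to an $\cS_*$-valued map $U$ that minimises $\cE_0$ on every ball.
\end{lemma}

\begin{proof}
Pass to a subsequence such that $U_k\rightharpoonup U$ in $H^1_\loc$ and the energy measures converge to a measure $\mathfrak m\ge e_0[U]\,dx$. Let $\tilde U$ be $\cS_*$-valued and equal to $U$ outside a ball. By Fubini's theorem and Fatou's lemma there is a larger ball, which we rescale to $B_1$, such that along a subsequence $U_k\to U$ in $L^2(\partial B_1)$ and the energies on $\partial B_1$ are at most some $\Lambda$. In the same way, for small $t$ there is a regular grid of mesh $t$ on $\partial B_1$ such that, along a further subsequence, $U_k\to U$ uniformly on the edges and the energy on the edges is at most $C\Lambda/t$.

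On each edge times $[1-t,1]$, pass linearly from $U_k$ to $\Pi(U_k)$ over a radial distance $\eps_k$. Then pass from $\Pi(U_k)$ to $U$ by projecting the linear interpolation. These faces carry total energy at most $C\Lambda+o(1)$. Use $U_k$ on the outer sphere and $U(x/(1-t))$ on the inner sphere, and extend homogeneously of degree zero into each cell. The shell then has energy at most $C\Lambda t+o(1)$.

Fill the remaining ball with $\tilde U(x/(1-t))$. Minimality, followed by $t\to0$, gives $\mathfrak m(B_1)\le\cE_0[\tilde U;B_1]$. Hence $U$ is minimising, and the choice $\tilde U=U$ gives convergence in energy.
\end{proof}

\section{Decay towards a hedgehog}\label{sec:neck}

In this section $d=3$. The maps $Q_k$ are uniformly bounded and minimise $\cE_{\eps_k}$ in $B_{8\delta}(a)$ for their own boundary values. They converge in energy to $Q_0\in\cM$, whose only singular point in this ball is $a$. Where $Q_k\in\cT$, we write $Q_k=V+\eps^2P$ with $V=\Pi(Q_k)$.

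\begin{proposition}\label{prop:neck}
There are points $x_k\to a$ and constants $C,K$ with the following property. For large $k$ and every $r\in[K\eps,\delta/8]$, there is a hedgehog $h$ with centre $b$, $|b-x_k|\le r/4$, such that for all $\rho\in[r,\delta/8]$ the following hold on $S_\rho=B_{2\rho}(b)\setminus B_\rho(b)$:
\begin{gather}
Q_k\in\cT,\qquad \rho|\nabla V|+\rho^2|P|\le C,\qquad \int_{S_\rho}|\nabla P|^2+\eps^{-2}|P-P[V]|^2\le C\rho^{-3},\label{eq:n1}\\
\int_{S_\rho}|\nabla(V-h)|^2+\rho^{-2}|V-h|^2\le C\rho\Big(\rho^{3/2}+\frac{\eps^2}{r^2}\Big)^2 .\label{eq:n2}
\end{gather}
\end{proposition}

Step 1 below is close to \cite{GZ}. For harmonic maps, decay rates governed by Jacobi fields go back to \cite{Si,GW}.

\begin{proof}
\emph{Step 1: intermediate scales.} By Lemma~\ref{lem:reg}, $Q_k\to Q_0$ locally uniformly away from $a$. By (H2), $Q_0$ is not null-homotopic on small spheres about $a$. So there are points $x_k\to a$ with $Q_k(x_k)\notin\cT$.

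Let $r_k\to0$ with $\eps_k/r_k\to0$, and put $U_k(x)=Q_k(x_k+r_kx)$. Monotonicity and (H2) give, for each $L$,
\[
\limsup_k\frac1L\cE_{\eps_k/r_k}[U_k;B_L]\le\lim_{\rho\to0}\frac1\rho\cE_0[Q_0;B_\rho(a)]=\kappa .
\]
By Lemma~\ref{lem:comp}, a subsequence converges in energy to a minimising map $U$ with $\cE_0[U;B_L]\le\kappa L$ for all $L$. Since $U_k(0)\notin\cT$, Lemma~\ref{lem:reg} shows that $U$ is singular at $0$. By (H2), $U$ is a hedgehog centred at $0$. Lemma~\ref{lem:reg} now gives \eqref{eq:reg} for $U_k$, and $C^1$ convergence, on compact subsets of $\R^3\setminus\{0\}$.

Translate so that $x_k=0$. There are $K_0$ and $C$ such that, for large $k$,
\begin{equation}\label{eq:neckbd}
|x||\nabla Q_k|+|x|^2|\Delta Q_k|+|x|^2\eps^{-2}|w(Q_k)|\le C\qquad\text{if }K_0\eps\le|x|\le4\delta .
\end{equation}
Otherwise the left side would tend to infinity along points $y_k$ with $|y_k|/\eps_k\to\infty$. If $|y_k|\to0$, this contradicts the previous paragraph with $r_k=|y_k|$. If not, it contradicts Lemma~\ref{lem:reg}.

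Enlarge $K_0$ so that $Q_k\in\cT$ in this annulus. Then \eqref{eq:n1} follows from \eqref{eq:neckbd} and Lemma~\ref{lem:second} by scaling. The annulus is simply connected, so $V=Q[n]$ there for a smooth director $n=n_k$.

\emph{Step 2: torque and force.} By invariance, $f'(Q)$ commutes with $Q$. Hence the commutator field $[Q_k,\nabla Q_k]$ is divergence free, and so is the stress tensor of $Q_k$. This holds in the whole ball, including the core. Both fields therefore have zero flux through spheres about the origin.

Rescale by a factor $r$, put $\eps'=\eps/r$, and work on a fixed compact part of the rescaled annulus. By \eqref{eq:neckbd} and Lemma~\ref{lem:second},
\[
\|Q_k-V\|_{H^1}+\|(\eps')^{-2}f(Q_k)\|_{L^\infty}\le C(\eps')^2 .
\]
Also $[V,\partial_iV]=s_+^2(n\otimes\partial_in-\partial_in\otimes n)$ and $\partial_iV:\partial_jV=2s_+^2\,\partial_in\cdot\partial_jn$. Consequently the currents
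\begin{equation}\label{eq:currents}
n\times\partial_in,\qquad \partial_in\cdot\partial_jn-\tfrac12|\nabla n|^2\delta_{ij}
\end{equation}
differ by $O((\eps')^2)$ in $L^2$ from divergence-free fields with zero flux. For a hedgehog director, these currents are divergence free away from the centre and have zero flux through every sphere enclosing it.

Let $\omega'$ be a hedgehog director whose centre stays away from the region considered, and put $\xi=n-\omega'$. Then
\[
\dv(n\times\nabla\xi+\xi\times\nabla\omega'+G)=0,\qquad \|G\|_{L^2}\le C(\eps')^2 .
\]
Test this with $\chi^2\,n\times\xi$, where $\chi$ is a cut-off. Since $|\nabla n|\le C$ and $n\cdot\partial_i\xi=-\xi\cdot\partial_i\omega'$, we obtain
\begin{equation}\label{eq:cacc}
\|\chi\nabla\xi\|_{L^2}\le C\big(\|\xi\|_{L^2(\operatorname{supp}\chi)}+(\eps')^2\big).
\end{equation}

\emph{Step 3: decay of the excess.} For dyadic radii $r=2^{-j}\delta$ in $[4K_0\eps,\delta]$, let $\mathcal A_r=\{r/2<|x|<2r\}$ and
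\[
X_k(r)=\min_{|b|\le r/4,\ R\in\mathrm O(3)}r^{-3/2}\|n_k-\omega_{b,R}\|_{L^2(\mathcal A_r)} .
\]
Let $(b_r,R_r)$ attain the minimum. The map $(b,R)\mapsto\omega_{b,R}$ is an injective immersion of the compact set $\overline B_{1/2}\times\mathrm O(3)$ into $L^2(B_2\setminus B_1)$, so it is bi-Lipschitz. Comparing on $\mathcal A_r\cap\mathcal A_{2r}$ gives
\begin{equation}\label{eq:param}
|R_{2r}-R_r|+r^{-1}|b_{2r}-b_r|\le C\big(X_k(r)+X_k(2r)\big).
\end{equation}
We claim that
\begin{equation}\label{eq:decay}
X_k(r)\le C\psi_k(r),\qquad \psi_k(r)=r^{3/2}+\eps_k^2/r^2 .
\end{equation}

Suppose instead that the maximum of $X_k/\psi_k$, attained at $r_k$, tends to infinity along a subsequence. Since $X_k$ is bounded, $r_k\to0$ and $\eps_k'=\eps_k/r_k\to0$. Put $\sigma_k=X_k(r_k)$. Then $\sigma_k\to0$ by Step 1, and $(\eps_k')^2/\sigma_k\to0$. For each $j\in\mathbb Z$ and large $k$, maximality gives
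\begin{equation}\label{eq:growth}
X_k(2^jr_k)\le\sigma_k\max\{2^{3j/2},2^{-2j}\}.
\end{equation}

Rescale by $r_k$, and apply an orthogonal transformation to the target so that the optimal field on $\mathcal A_1$ is $\omega_k=\omega_{b_k,I}$. By Step 1, $b_k\to0$. Put $\omega=x/|x|$ and $\phi_k=(n_k-\omega_k)/\sigma_k$. By \eqref{eq:param}, \eqref{eq:growth} and \eqref{eq:cacc}, $\phi_k$ is bounded in $H^1_\loc(\R^3\setminus\{0\})$. A subsequence converges to some $\phi$, weakly in $H^1_\loc$ and strongly in $L^2_\loc$. The limit satisfies $\phi\cdot\omega=0$.

The tangent space at $\omega$ to the family of hedgehog directors is
\[
\mathcal K=\big\{c\times\omega+|x|^{-1}(c'-(c'\cdot\omega)\omega):c,c'\in\R^3\big\}.
\]
The definition of $\sigma_k$ and the optimality of $\omega_k$ give
\begin{equation}\label{eq:orth}
\|\phi\|_{L^2(\mathcal A_1)}=1,\qquad \phi\perp\mathcal K\ \text{ in }L^2(\mathcal A_1).
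\end{equation}
By \eqref{eq:param} and \eqref{eq:growth}, for every $\rho=2^j$,
\begin{equation}\label{eq:growth2}
\rho^{-3/2}\dist_{L^2(\mathcal A_\rho)}(\phi,\mathcal K)\le\max\{\rho^{3/2},\rho^{-2}\}.
\end{equation}

Subtract the currents \eqref{eq:currents} of $\omega_k$ from those of $n_k$, and divide by $\sigma_k$. The quadratic terms are $O(\sigma_k)$ in $L^1_\loc$, and the errors from Step 2 tend to zero. So the currents linearised at $\omega$ in the direction $\phi$ are divergence free, with zero flux. For the first current this means, in polar coordinates $x=\rho\omega$,
\begin{equation}\label{eq:jacobi}
\omega\times\Big(\Delta\phi+\frac2{\rho^2}\phi\Big)=0,\qquad \frac d{d\rho}\int_{\Sp^2}\omega\times\phi=0 .
\end{equation}
For the second, the $j$th component of the flux density is
\[
\partial_j\omega\cdot\partial_\rho\phi-(\nabla\omega:\nabla\phi)\,\omega_j=\rho^{-1}\partial_\rho\phi_j-\rho^{-2}(\dv_{\Sp^2}\phi)\,\omega_j .
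\]
Integration by parts on $\Sp^2$ gives
\begin{equation}\label{eq:force}
\frac d{d\rho}\Big(\rho\int_{\Sp^2}\phi\Big)=0 .
\end{equation}

Expand $\phi$ in the tangent fields $\nabla_{\Sp^2}Y$ and $\omega\times\nabla_{\Sp^2}Y$, where $Y$ runs through the spherical harmonics of degree $\ell\ge1$. For each such field $\Psi$, the tangential part of the componentwise Laplacian $\Delta_{\Sp^2}\Psi$ is $-\ell(\ell+1)\Psi$. By \eqref{eq:jacobi}, its coefficient is a combination of $\rho^{\alpha}$ and $\rho^{-1-\alpha}$, where $\alpha\ge0$ solves
\[
\alpha(\alpha+1)=\ell(\ell+1)-2 .
\]
If $\ell\ge2$, then $\alpha\ge(\sqrt{17}-1)/2>3/2$ and $1+\alpha>2$. Since $\mathcal K$ contains only modes with $\ell=1$, these coefficients vanish by \eqref{eq:growth2}. Therefore
\[
\phi=c(\rho)\times\omega+c'(\rho)-(c'(\rho)\cdot\omega)\omega
\]
for two vector functions $c,c'$. By \eqref{eq:jacobi} and \eqref{eq:force}, $c$ and $\rho c'$ are constant. Thus $\phi\in\mathcal K$, which contradicts \eqref{eq:orth}. This proves \eqref{eq:decay}.

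\emph{Step 4: conclusion.} Take $K=8K_0$. Given $r$, let $r'\in(r/2,r]$ be dyadic, and let $h$ be the hedgehog with parameters $(b,R)=(b_{r'},R_{r'})$. Summing \eqref{eq:param} and using \eqref{eq:decay}, we get, for dyadic $\rho\ge r'$,
\[
\rho^{-3/2}\|n_k-\omega_{b,R}\|_{L^2(\mathcal A_\rho)}\le C\big(\rho^{3/2}+\eps^2/r^2\big).
\]
Now \eqref{eq:cacc} gives \eqref{eq:n2}.
\end{proof}

The density $W[V]$ is smooth in $V$ and quartic in $\nabla V$. So \eqref{eq:n1}, \eqref{eq:n2} and the Cauchy-Schwarz inequality give
\[
\int_{S_\rho}\big|W[V]-W[h]\big|\le C\rho^{-1}\big(\rho^{3/2}+\eps^2/r^2\big).
\]
Summing over dyadic shells, we find for $r\le t\le\delta/8$ that
\begin{equation}\label{eq:Wneck}
\int_{B_t(b)\setminus B_r(b)}\big|W[V]-W[h]\big|\le C\big(t^{1/2}+\eps^2r^{-3}\big).
\end{equation}

\section{$\Gamma$-development: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of (i): compactness}
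A subsequence converges weakly in $H^1$ to some $Q_0$, and $Q_0\in\cU_*$ because $\int f(Q_\eps)\to0$. Then
\[
m_0\le\cE_0[Q_0]\le\liminf\frac12\int_\Omega|\nabla Q_\eps|^2\le\limsup\cE_\eps[Q_\eps]\le m_0 .
\]
So $Q_0\in\cM$, and the subsequence converges in energy on $\overline\Omega$.

\subsection{Replacing a competitor by a solution}
Fix $Q_0\in\cM$, and write $A_0=A[Q_0]$, $W_0=W[Q_0]$ and $N=N(Q_0)$. Let $\zeta\in C^\infty(\overline\Omega,[0,1))$ vanish near $\Sigma$, but not identically. Let $\hat w:\cS_0\to\cS_0$ be smooth and compactly supported, with $\hat w=w$ near $\cS_*$ and $|\hat w|\le|w|$. Define
\begin{equation}\label{eq:J}
\cJ_\eps[Q]=\int_\Omega\frac12|\nabla Q|^2+\frac{1-\zeta}{\eps^2}f(Q)+\zeta A_0:\hat w(Q).
\end{equation}
The difference $\cE_\eps-\cJ_\eps$ will control the transverse displacement. Since $f\ge c|w|^2$, we have $\cJ_\eps\le\cE_\eps+C\eps^2$.

The next lemma takes the place of the Lipschitz assumption in \cite{DRSZ}. The idea is that of the selection principle of Cicalese and Leonardi \cite{CiL}.

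\begin{lemma}\label{lem:replace}
Let $\tilde Q_k\in\cU$ converge to $Q_0$ in $L^2$. For large $k$ there are $Q_k\in\cU$, with $\cJ_{\eps_k}[Q_k]\le\cJ_{\eps_k}[\tilde Q_k]$, which converge to $Q_0$ in energy on $\overline\Omega$. They satisfy the hypotheses of Lemma~\ref{lem:reg}, and those of Section~\ref{sec:neck} at each point of $\Sigma$.
\end{lemma}

\begin{proof}
By the direct method, there is a minimiser $Q_k\in\cU$ of
\[
\cJ_{\eps_k}[Q]+\int_\Omega\zeta\Big(\sqrt{1+|Q-\tilde Q_k|^2}-1\Big).
\]
Comparison with $\tilde Q_k$ gives the stated inequality. For small $\eps_k$, the terms without derivatives are strictly increasing along rays outside a fixed ball of $\cS_0$. Retraction onto that ball shows that $Q_k$ is uniformly bounded. Hence $Q_k$ solves \eqref{eq:EL} with $\theta=1-\zeta$ and $g_k$ bounded. It minimises $\cE_{\eps_k}$ in any ball where $\zeta=0$.

Comparison with $Q_0$ shows that the minimum is at most $m_0+o(1)$. So every weak limit $Q_*$ of $Q_k$ lies in $\cU_*$ and satisfies
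\[
\cE_0[Q_*]+\int_\Omega\zeta\Big(\sqrt{1+|Q_*-Q_0|^2}-1\Big)\le m_0 .
\]
Thus $Q_*\in\cM$, and $Q_*=Q_0$ on the nonempty open set $\{\zeta>0\}\cap\Omega$. By (H1), $Q_*=Q_0$ everywhere. Convergence in energy follows as in the proof of (i).
\end{proof}

Apply the lemma with $\tilde Q_k=Q_0$, and then Proposition~\ref{prop:neck} with $r=\eps^{4/7}$. Let $k\to\infty$, noting that $P\to P_0$ in $L^2$ on each fixed shell by \eqref{eq:n1}. For each $a\in\Sigma$ we obtain a hedgehog $h_a$ centred at $a$ such that, on the shells $S_\rho$ about $a$ with $\rho$ small,
\begin{equation}\label{eq:Q0}
|\nabla Q_0|\le\frac C\rho,\qquad \int_{S_\rho}|\nabla P_0|^2\le\frac C{\rho^3},\qquad \int_{S_\rho}|\nabla(Q_0-h_a)|^2+\rho^{-2}|Q_0-h_a|^2\le C\rho^4 .
\end{equation}
As in \eqref{eq:Wneck}, $W_0-W[h_a]$ is integrable near $a$. By \eqref{eq:Wh}, the limit \eqref{eq:fp} exists and is finite.

\subsection{Gluing and the core energy}
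\begin{lemma}\label{lem:glue}
Let $S=B_2\setminus B_1\subset\R^3$, and let $h$ be a hedgehog centred at $0$. Given $\Lambda$, there is $\sigma_0>0$ with the following property. Let $\eps^2\le\sigma\le\sigma_0$, let $V:S\to\cS_*$, and let $P$ be normal along $V$, with
\begin{equation}\label{eq:class}
\|\nabla V\|_{L^\infty}+\|P\|_{L^\infty}+\|\nabla P\|_{L^2}\le\Lambda,\qquad \|V-h\|_{H^1}+\eps\|P-P[h]\|_{L^2}\le\Lambda\sigma .
\end{equation}
Then, with constants depending only on $\Lambda$ and $f$,
\begin{equation}\label{eq:shell}
\cE_0[V;S]=\kappa+O(\sigma^2),\qquad \cE_\eps[V+\eps^2P;S]=\kappa-\tfrac12\lambda\eps^2+O(\sigma^2).
\end{equation}
Moreover, there is a pair $(\hat V,\hat P)$ satisfying \eqref{eq:shell} that equals $(V,P)$ on one prescribed component of $\partial S$ and $(h,P[h])$ on the other.
\end{lemma}

\begin{proof}
Put $\xi=V-h$. Since $h$ has zero radial derivative,
\[
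\cE_0[V;S]-\kappa=\int_S\tfrac12|\nabla\xi|^2-\Delta h:\xi .
\]
The field $\Delta h$ is normal to $\cS_*$ at $h$, and the normal part of $\xi$ is $O(|\xi|^2)$. This gives the first formula. Next,
\[
\|P[V]-P[h]\|_{L^2}+\|W[V]-W[h]\|_{L^1}\le C\sigma,
\]
so the second formula follows from \eqref{eq:id}, \eqref{eq:Wh} and $\eps^2\le\sigma$.

For small $\sigma_0$, the field $\xi$ is uniformly small, because it is bounded in $W^{1,\infty}$ and small in $L^2$. Let $\chi$ be a radial cut-off equal to $1$ on one boundary sphere and $0$ on the other. Set $\hat V=\Pi(h+\chi\xi)$, and let $\hat P$ be the normal part at $\hat V$ of $P[h]+\chi(P-P[h])$. This pair satisfies \eqref{eq:class} with a larger $\Lambda$, and hence \eqref{eq:shell}.
\end{proof}

For $h=Q[x/|x|]$ and $L\ge1$, define
\[
\gamma_L=\min\{\cE_1[U;B_L]:U=h+P[h]\text{ on }\partial B_L\}-\kappa L-\lambda/L .
\]
By scaling and invariance, for every hedgehog $h$ with centre $b$,
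\begin{equation}\label{eq:core}
\min\{\cE_\eps[U;B_r(b)]:U=h+\eps^2P[h]\text{ on }\partial B_r(b)\}=\kappa r+\lambda\eps^2/r+\eps\gamma_{r/\eps}.
\end{equation}

\begin{proposition}\label{prop:lower}
Let $Q_k$ be given by Lemma~\ref{lem:replace}. There are $C,K$ such that, for any radii $r=r_k\to0$ with $r\ge K\eps$,
\begin{equation}\label{eq:lower}
\cJ_\eps[Q_k]\ge m_0+N\eps\gamma_{2r/\eps}+\eps^2\Big(\cW[Q_0]-\int_\Omega\zeta W_0\Big)-CN\Big(r^4+\frac{\eps^4}{r^3}\Big)-o(\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
At each defect take the hedgehog $h$, with centre $b$, given by Proposition~\ref{prop:neck}. After rescaling by $r$, the pair $(V,r^2P)$ satisfies \eqref{eq:class} on the shell $S_r$, with parameter $\eps/r$ and $\sigma=r^{3/2}+\eps^2/r^2$. We enlarge $K$ so that $\sigma\le\sigma_0$. The errors in \eqref{eq:shell} scale back to $O(r\sigma^2)$, and $r\sigma^2\le2(r^4+\eps^4r^{-3})$. Let $D$ be $\Omega$ with the $N$ balls $B_{2r}(b)$ removed.

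\emph{The cores.} Keep $Q_k$ in $B_r(b)$, and use Lemma~\ref{lem:glue} to join it to $h+\eps^2P[h]$ on $\partial B_{2r}(b)$. By \eqref{eq:shell}, the energy changes by $O(r\sigma^2)$. So \eqref{eq:core} gives
\begin{equation}\label{eq:l1}
\cJ_\eps[Q_k;B_{2r}(b)]=\cE_\eps[Q_k;B_{2r}(b)]\ge2\kappa r+\frac{\lambda\eps^2}{2r}+\eps\gamma_{2r/\eps}-Cr\sigma^2 .
\end{equation}

\emph{The Oseen-Frank energy outside.} By Lemma~\ref{lem:reg} and \eqref{eq:n1}, $V=\Pi(Q_k)$ is Lipschitz on $D$. Extend it by $h$ in each $B_r(b)$, and by the opposite interpolation from Lemma~\ref{lem:glue} in each $S_r$. The result lies in $\cU_*$, so
\begin{equation}\label{eq:l2}
\cE_0[V;D]\ge m_0-2N\kappa r-CNr\sigma^2 .
\end{equation}

\emph{The transverse energy outside.} Expand the density of $\cJ_\eps$ on $D$ as in \eqref{eq:id}. Discard $|\nabla P|^2$ and minimise the remaining quadratic expression in $P$. The density is then at least $e_0[V]+\eps^2W_\zeta-C\eps^4|P|^3$, where
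\[
W_\zeta=-\frac{H_V^{-1}(A[V]-\zeta A_0):(A[V]-\zeta A_0)}{2(1-\zeta)} .
\]
Fix a small $t>0$. Outside the balls $B_t(b)$, Lemma~\ref{lem:reg} shows that $P$ is bounded and that $W_\zeta\to(1-\zeta)W_0$ uniformly. Inside these balls $W_\zeta=W[V]$, and we use \eqref{eq:Wneck}, \eqref{eq:Wh} and \eqref{eq:n1}. Since the centres $b$ converge to the defects,
\begin{equation}\label{eq:l3}
\int_DW_\zeta-C\eps^2|P|^3\ge\int_{\Omega_t}(1-\zeta)W_0+N\Big(\frac\lambda t-\frac\lambda{2r}\Big)-CN\Big(t^{1/2}+\frac{\eps^2}{r^3}\Big)-o(1).
\end{equation}

Add \eqref{eq:l1} for each defect, \eqref{eq:l2}, and $\eps^2$ times \eqref{eq:l3}. The terms in $\kappa r$ and $\lambda/r$ cancel. Since $t$ can be taken arbitrarily small, \eqref{eq:lower} follows.
\end{proof}

\begin{lemma}\label{lem:gamma}
The limit \eqref{eq:gamma} exists, $-\infty<\gamma<0$, and $|\gamma_L-\gamma|\le CL^{-3}$ for large $L$.
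\end{lemma}

\begin{proof}
Extending competitors by $h$ shows that $\mathfrak e(L)-\kappa L$ is nonincreasing. Minimisers of $\cE_1$ are continuous and $h$ is not, so $\mathfrak e(1)<\kappa$. Thus $\gamma\in[-\infty,0)$ exists.

Extend a minimiser for $\gamma_L$ by $h+P[h]$ up to a radius $L'>L$, and cut off $P[h]$ between $L'$ and $2L'$. By \eqref{eq:id} and \eqref{eq:Wh},
\[
\mathfrak e(2L')-2\kappa L'\le\gamma_L+CL^{-3}+C/L' .
\]
Hence $\gamma\le\gamma_L+CL^{-3}$.

For the converse take $\Omega=B_1$ and $Q_b=h$. Let $\tilde Q_k$ minimise $\cE_{\eps_k}$, so that $\cE_\eps[\tilde Q_k]=\eps\,\mathfrak e(1/\eps)$. By (i) and (H3), $\tilde Q_k\to h$. Apply Lemma~\ref{lem:replace} and Proposition~\ref{prop:lower} with $2r=L\eps$, for fixed $L\ge2K$. Since $\cJ_\eps\le\cE_\eps+C\eps^2$, we get
\[
\eps\,\mathfrak e(1/\eps)\ge\kappa+\eps\gamma_L-C\eps L^{-3}-O(\eps^2),
\]
with $C$ independent of $L$. Subtract $\kappa$, divide by $\eps$ and let $k\to\infty$. This gives $\gamma\ge\gamma_L-CL^{-3}$, and in particular $\gamma>-\infty$.
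\end{proof}

\subsection{Proof of (ii): the lower bound}
We may assume that the energies $\cE_\eps[Q_\eps]$ are finite. Apply Lemma~\ref{lem:replace} with $\tilde Q_k=Q_{\eps_k}$, and then Proposition~\ref{prop:lower} with $r=\eps^{4/7}$. For this radius,
\[
r^4=\eps^4r^{-3}=\eps^{16/7}=o(\eps^2),
\]
and Lemma~\ref{lem:gamma} gives $\eps\gamma_{2r/\eps}=\eps\gamma+O(\eps^{16/7})$. Recalling \eqref{eq:J}, we obtain
\begin{equation}\label{eq:key}
\cG_\eps[Q_\eps]\ge\cW[Q_0]+\int_\Omega\zeta F_\eps-o(1),\qquad F_\eps=\frac{f(Q_\eps)}{\eps^4}-A_0:\frac{\hat w(Q_\eps)}{\eps^2}-W_0 .
\end{equation}
On the support of $\zeta$ we have $F_\eps\ge c|P_\eps-P_0|^2-C$. So $\cG_\eps[Q_\eps]$ is bounded below. If it is also bounded above, then $\int\zeta|P_\eps|^2\le C$ for every admissible $\zeta$. We may now restrict to that case.

Choose $\tau_\eps\to0$ so slowly that the complement of $D_\eps=\{|Q_\eps-Q_0|\le\tau_\eps\}$ has measure tending to zero. We have $A_0=H_{Q_0}P_0$ and $W_0=-\frac12|P_0|_{Q_0}^2$. Taylor's formula on $D_\eps$ therefore gives
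\[
F_\eps=\tfrac12|P_\eps-P_0|_{Q_0}^2+O(\tau_\eps|P_\eps|^2).
\]
Hence \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
\cG_\eps[Q_\eps]\ge\cW[Q_0]+\frac12\int_{D_\eps}\zeta|P_\eps-P_0|_{Q_0}^2+c\int_{\Omega\setminus D_\eps}\zeta|P_\eps-P_0|^2-o(1).
\end{equation}
This proves the first and last assertions of (ii).

If $P_\eps\rightharpoonup P$, then also $\mathbf 1_{D_\eps}P_\eps\rightharpoonup P$. On $D_\eps$, the tangential part of $P_\eps$ at $Q_0$ is $O(\tau_\eps|P_\eps|)$, so $P$ is normal. Finally, use weak lower semicontinuity in \eqref{eq:key2}, and let $\zeta$ increase to $1$ on $\overline\Omega\setminus\Sigma$. This gives \eqref{eq:liminf}.

\subsection{Proof of (iii): recovery families}
Suppose first that $P$ is smooth away from $\Sigma$, equals $P_0$ near $\Sigma$, and vanishes near $\partial\Omega$. Put $r=\eps^{4/7}$ and $\sigma=2r^{3/2}$. Define $Q_\eps$ as follows.
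\begin{itemize}
\item In $\Omega_{2r}$, let $Q_\eps=Q_0+\eps^2P$.
\item In each $B_r(a)$, use a minimiser in \eqref{eq:core} for $h_a$.
\item In each shell $B_{2r}(a)\setminus B_r(a)$, join the two by Lemma~\ref{lem:glue}, which applies by \eqref{eq:Q0}.
\end{itemize}
By \eqref{eq:core}, \eqref{eq:shell} and Lemma~\ref{lem:gamma},
\[
\cE_\eps[Q_\eps;B_{2r}(a)]=2\kappa r+\frac{\lambda\eps^2}{2r}+\eps\gamma+O(\eps^{16/7}).
\]
By (H2), $\cE_0[Q_0;\Omega_{2r}]\le m_0-2N\kappa r$. So \eqref{eq:id} and \eqref{eq:Q0} give
\[
\cE_\eps[Q_\eps;\Omega_{2r}]\le m_0-2N\kappa r+\eps^2\int_{\Omega_{2r}}W_0+\frac{\eps^2}2\int_\Omega|P-P_0|_{Q_0}^2+O(\eps^{16/7}).
\]
Adding these and using \eqref{eq:fp}, we see that $\limsup\cG_\eps[Q_\eps]$ is at most the right side of \eqref{eq:liminf}.

Moreover $P_\eps=P$ in $\Omega_{2r}$. We have $Q_\eps\to Q_0$ in $L^2$, and hence in $H^1$ by (i). The matching lower bound is (ii). Fields $P$ of this special form approximate any normal field in $P_0+L^2(\Omega)$, so a diagonal argument completes the proof.

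\subsection{Proof of (iv): convergence of minimisers}
Minimisers satisfy $\cE_\eps[Q_\eps]\le m_0$. By (i), every sequence of them has a subsequence converging to some $Q_0\in\cM$. Along it, (ii) and (iii) give, for every $Q_0'\in\cM$,
\[
\eps\gamma N(Q_0)+\eps^2\cW[Q_0]-o(\eps^2)\le\min\cE_\eps-m_0\le\eps\gamma N(Q_0')+\eps^2\cW[Q_0']+o(\eps^2).
\]
Since $\gamma<0$, we have $N(Q_0')\le N(Q_0)$. If equality holds, then $\cW[Q_0]\le\cW[Q_0']$. Thus both extrema are attained at $Q_0$. The choice $Q_0'=Q_0$ gives \eqref{eq:expansion} along the subsequence, and hence in general. It also gives $\cG_\eps[Q_\eps]\to\cW[Q_0]$, so $P_\eps\to P_0$ by (ii). \qed

\section{The boundary layer: proof of Theorem~\ref{thm:layer}}\label{sec:layer}

By truncation, the minimisers are uniformly bounded. By the proof of (i), they converge in energy, so Lemma~\ref{lem:reg} applies with $F=\overline\Omega$. Thus $Q_\eps=V+\eps^2P_\eps$, where $V\to Q_0$ in $C^1(\overline\Omega)$ and $|P_\eps|+\eps^2|\nabla P_\eps|\le C$. Put $\sigma=\|V-Q_0\|_{H^1}$ and $H=H_{Q_0}$.

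Let $R(x)$ be the smallest rotation taking the director of $Q_0(x)$ to that of $V(x)$. It is a smooth function of $(Q_0,V)$ and equals $I$ when $V=Q_0$. Hence $\|R-I\|_{H^1}\le C\sigma$ and $|\nabla R|\le C$. The field $p=R^tP_\eps R$ is normal along $Q_0$ and vanishes on $\partial\Omega$. Also $\|R^tP[V]R-P_0\|_{L^2}\le C\sigma$. So \eqref{eq:id} gives
\begin{equation}\label{eq:split}
\cE_\eps[Q_\eps]=\cE_0[V]+\eps^2\cW[Q_0]+\eps^2\mathcal F_\eps[p]+O(\eps^2\sigma+\eps^4),
\end{equation}
where
\[
\mathcal F_\eps[p]=\frac12\int_\Omega\eps^2|\nabla p|^2+|p-P_0|_{Q_0}^2 .
\]

Let $\chi$ be a cut-off equal to $1$ near $\partial\Omega$ and supported where $t=\dist(\cdot,\partial\Omega)$ is smooth. Set
\[
p_\eps=P_0-\chi\exp(-tH^{1/2}/\eps)P_0 .
\]
This field is normal along $Q_0$ and vanishes on $\partial\Omega$. The exponential multiplies the two smooth components of $P_0$ by $e^{-\sqrt\mu\,t/\eps}$ and $e^{-\sqrt\nu\,t/\eps}$. Integration in $t$ gives
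\[
\mathcal F_\eps[p_\eps]=\frac\eps2\int_{\partial\Omega}H^{1/2}P_0:P_0+O(\eps^2)=\eps\mathcal B+O(\eps^2).
\]
The residual $-\eps^2\Delta p_\eps+H(p_\eps-P_0)$ is $O(\eps^2+\eps e^{-ct/\eps})$, so its $L^2$ norm is $O(\eps^{3/2})$. Expanding the quadratic functional $\mathcal F_\eps$ about $p_\eps$, we obtain
\[
\mathcal F_\eps[p]\ge\mathcal F_\eps[p_\eps]+c\|p-p_\eps\|_{L^2}^2-C\eps^3 .
\]
On the other hand, minimality and \eqref{eq:id} give
\[
\cE_\eps[Q_\eps]\le\cE_\eps[Q_0+\eps^2p_\eps]=m_0+\eps^2\cW[Q_0]+\eps^2\mathcal F_\eps[p_\eps]+O(\eps^4).
\]
Combining these inequalities with \eqref{eq:split} and strict stability, we find
\[
\sigma^2+\eps^2\|p-p_\eps\|_{L^2}^2\le C(\eps^2\sigma+\eps^4).
\]
Hence $\sigma\le C\eps^2$ and $\|p-p_\eps\|_{L^2}\le C\eps$. The energy expansion follows from the same inequalities. The estimate on $P_\eps$ follows because $\|P_\eps-p\|_{L^2}\le C\sigma$ and the effect of $\chi$ is exponentially small. Finally, $\|p_\eps-P_0\|_{L^2}$ is of exact order $\eps^{1/2}$ unless $P_0=0$ on $\partial\Omega$, and $P_0$ vanishes exactly where $\nabla Q_0$ does. \qed

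\section{Applications}\label{sec:appl}

\subsection{Selection of defects}
There are smooth boundary directors on $\partial B_1\subset\R^3$ that admit minimising harmonic maps with different numbers of singular points \cite{HL,MS}. For such data, Theorem~\ref{thm:main}(iv) has the following consequence.

\begin{corollary}
If $Q_0,Q_0'\in\cM$ and $N(Q_0)<N(Q_0')$, then $Q_0$ is not the limit of any sequence of Landau-de Gennes minimisers. In particular, a smooth Oseen-Frank minimiser is never selected if a singular one exists.
\end{corollary}

A different selection effect, for Ginzburg-Landau critical points on $\Sp^2$, was found in \cite{Gi}.

\subsection{The bulk energy}
We can identify the constant in the bound of \cite{FWW}.

\begin{corollary}
Minimisers satisfy $\eps^{-3}\int_\Omega f(Q_\eps)\to\frac12|\gamma|N_*$.
\end{corollary}

\begin{proof}
For $\tau>0$, use $Q_\eps$ as a competitor for $\cE_{\tau\eps}$. By \eqref{eq:expansion},
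\[
(\tau-1)\gamma N_*+O(\eps)\le(\tau^{-2}-1)\,\eps^{-3}\int_\Omega f(Q_\eps).
\]
Let $\eps\to0$, and then let $\tau\to1$ from each side.
\end{proof}

\subsection{Conformal director fields}
For the conformal minimisers studied in \cite[Section~5]{DRSZ}, $M[n_0]=0$, and Theorem~\ref{thm:layer} applies when the data are smooth. For example, take the unit disc with $n_b=(x_1,x_2,0)$. Then $n_0$ is an inverse stereographic projection, with $|\nabla n_0|^2=8(1+|x|^2)^{-2}$, and
\[
\int_\Omega|\nabla n_0|^2=4\pi,\qquad \int_\Omega|\nabla n_0|^4=\frac{56\pi}3,\qquad \int_{\partial\Omega}|\nabla n_0|^4=8\pi .
\]
Therefore
\[
\min\cE_\eps=\pi s_+^2\Big(4-\frac{56}\nu\,\eps^2+\frac{24}{\nu^{3/2}}\,\eps^3\Big)+O(\eps^4).
\]

\begin{thebibliography}{99}
\bibitem{AB} G. Anzellotti and S. Baldo, Asymptotic development by $\Gamma$-convergence, \emph{Appl. Math. Optim.} 27 (1993).
\bibitem{BZ} J. M. Ball and A. Zarnescu, Orientability and energy minimization in liquid crystal models, \emph{Arch. Ration. Mech. Anal.} 202 (2011).
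\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, Asymptotics for the minimization of a Ginzburg-Landau functional, \emph{Calc. Var. Partial Differential Equations} 1 (1993).
\bibitem{BCL} H. Brezis, J.-M. Coron and E. H. Lieb, Harmonic maps with defects, \emph{Comm. Math. Phys.} 107 (1986).
\bibitem{Can} G. Canevari, Line defects in the small elastic constant limit of a three-dimensional Landau-de Gennes model, \emph{Arch. Ration. Mech. Anal.} 223 (2017).
\bibitem{CiL} M. Cicalese and G. P. Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, \emph{Arch. Ration. Mech. Anal.} 206 (2012).
\bibitem{CL} A. Contreras and X. Lamy, Singular perturbation of manifold-valued maps with anisotropic energy, arXiv:1809.05170.
\bibitem{DRSZ} G. Di Fratta, J. M. Robbins, V. Slastikov and A. Zarnescu, Landau-de Gennes corrections to the Oseen-Frank theory of nematic liquid crystals, arXiv:1904.02410.
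\bibitem{FWW} H. Fu, H. Wang and W. Wang, Improved convergence of Landau-de Gennes minimizers in the vanishing elasticity limit, arXiv:2507.14955.
\bibitem{GZ} Z. Geng and A. Zarnescu, Uniform profile near the point defect of Landau-de Gennes model, arXiv:2207.04525.
\bibitem{Gi} M. Gianocca, Rigidity in the Ginzburg-Landau approximation of harmonic spheres, arXiv:2509.02389.
\bibitem{GW} R. Gulliver and B. White, The rate of convergence of a harmonic map at a singular point, \emph{Math. Ann.} 283 (1989).
\bibitem{HL} R. Hardt and F.-H. Lin, Stability of singularities of minimizing harmonic maps, \emph{J. Differential Geom.} 29 (1989).
\bibitem{Lu} S. Luckhaus, Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold, \emph{Indiana Univ. Math. J.} 37 (1988).
\bibitem{MZ} A. Majumdar and A. Zarnescu, Landau-de Gennes theory of nematic liquid crystals: the Oseen-Frank limit and beyond, \emph{Arch. Ration. Mech. Anal.} 196 (2010).
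\bibitem{MS} K. Mazowiecka and P. Strzelecki, The Lavrentiev gap phenomenon for harmonic maps into spheres holds on a dense set of zero degree boundary data, arXiv:1406.0601.
\bibitem{MRV} A. Monteil, R. Rodiac and J. Van Schaftingen, Ginzburg-Landau relaxation for harmonic maps on planar domains into a general compact vacuum manifold, arXiv:2008.13512.
\bibitem{Mo} C. B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.
\bibitem{NZ} L. Nguyen and A. Zarnescu, Refined approximation for minimizers of a Landau-de Gennes energy functional, \emph{Calc. Var. Partial Differential Equations} 47 (2013).
\bibitem{Ra} P. Rajamanickam, Landau-de Gennes corrections to the Oseen-Frank limit: anchoring-induced tilt modes, arXiv:2609.35127.
\bibitem{Sch} R. Schoen, Analytic aspects of the harmonic map problem, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.
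\bibitem{SU1} R. Schoen and K. Uhlenbeck, A regularity theory for harmonic maps, \emph{J. Differential Geom.} 17 (1982).
\bibitem{SU2} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983).
\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).
\end{thebibliography}

\end{document}
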